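\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Cheeger-type exponential bound\\ for triangulated space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adiprasito and Benedetti proved that space forms of fixed dimension and bounded geometry have only exponentially many geometric triangulations with $N$ facets. We give an elementary, self-contained proof. We show that the dual graph of such a triangulation arises by folding a cactus of size $O(N)$ in which boundedly many pairs of nodes have been identified. Cacti are counted by bracket words. The argument needs no subdivisions, no collapsibility and no bound on the injectivity radius. It also improves the known exponent for geometric triangulations of $S^d$.
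\end{abstract}

\section{Introduction}

The dynamical triangulations model of quantum gravity replaces an integral over metrics by a sum over triangulations. For this sum to converge, the number of triangulations with $N$ facets should grow at most exponentially. For the $2$-sphere it does, by Tutte \cite{Tutte}. For the $3$-sphere the question was raised by Ambj{\o}rn, Durhuus and Jonsson \cite{ADJ} and publicized by Gromov \cite{Gromov}, and it is still open; see \cite{DP} for a recent account. Exponential bounds are known for triangulations that can be assembled by local gluings \cite{DJ,BZ,BP}.

Adiprasito and Benedetti \cite{AB} found a geometric condition with the same effect. They require the simplices to be straight and convex, and the manifold to have \emph{bounded geometry} as in Cheeger's finiteness theorem: there are lower bounds on its curvature and volume, and an upper bound on its diameter. The purpose of this note is to reprove their result.

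\begin{mainthm}[Theorem \ref{thm:main}; {\cite[Theorem 1]{AB}}]\label{thm:A}
Given $d\ge 2$, $k\in\mathbb R$ and $D,V>0$, there is a constant $K$ with the following property. The $d$-dimensional space forms of curvature $\ge k$, diameter $\le D$ and volume $\ge V$ have, all together, at most $K^N$ combinatorial types of geometric triangulations with $N$ facets.
\end{mainthm}

The proof in \cite{AB} covers the manifold by small balls, using theorems of Cheeger, Klingenberg and Toponogov. It then subdivides each piece repeatedly until it is endo-collapsible, using \cite{ABconvex} and \cite{Benedetti}. The pieces are counted by \cite{BZ}, and the subdivisions are undone following \cite{Bayer}.

We use none of these results, and work only with the dual graph. Let $c(G)$ be the size of the smallest cactus that folds onto a graph $G$. The point is that $c$ is subadditive for unions with connected intersection. As a ball grows inside a geometric triangulation, the part of the dual graph that it meets grows by exactly such unions, one link at a time. So $c$ is linear in the number of facets, by induction on the dimension. For a space form, we apply this to a single ball in the universal cover. Spheres are handled on the way:

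\begin{mainthm}[Theorem \ref{thm:sphere}]\label{thm:B}
For $d\ge2$, the number of combinatorial types of geometric triangulations of $S^d$ with $N$ facets is at most $\big(9(d+1)^3\big)^{3^{d-1}(d+1)!\,N}$.
\end{mainthm}

For every $d\ge 2$ this is below the bound $2^{d^2((d+1)!)^2N}$ of \cite[Theorem 2]{AB}, because $9(d+1)^3<2^{2d^2}$ and $2\cdot3^{d-1}\le(d+1)!$.

Several ideas are borrowed. Passing to links, splitting a sphere into hemispheres, and specifying an overlap by a single facet all occur in \cite{AB}. Ordering faces by their distance from a point is how Adiprasito and Benedetti collapse CAT(0) complexes \cite{ABcat}. Folding of graphs is due to Stallings \cite{Stallings}. Lemma \ref{lem:union} is a form of van Kampen's theorem, and is the analogue for graphs of the gluing lemma of Benedetti and Ziegler \cite[Lemma 2.23]{BZ}. Lemma \ref{lem:orbit} is a packing argument as in Milnor \cite{Milnor}, and our use of overlapping translates of one ball follows Macbeath \cite{Macbeath}. What we add is the encoding by folded cacti, which lets these ideas act on the triangulation itself.

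\section*{Preliminaries}

Throughout, $d\ge2$, and $M=M_\kappa$ is the spherical, euclidean or hyperbolic $d$-space of curvature $\kappa$. A \emph{space form} is a closed connected Riemannian manifold $X$ of constant curvature. By the Killing--Hopf theorem, $X=M/\Gamma$ for a discrete group $\Gamma$ of isometries acting freely.

Balls are open. We call a ball of $M$ \emph{small} if $\kappa\le0$, or if $\kappa>0$ and its radius is at most $\pi/(2\sqrt\kappa)$. Small balls are strictly convex in the following sense.
\begin{equation}\label{eq:convex}
\parbox{0.86\linewidth}{If $x\neq y$ lie in a small ball with center $p$, then every interior point of the segment $[x,y]$ is strictly closer to $p$ than the farther of $x$ and $y$.}
\end{equation}

A \emph{geometric triangulation} of $X$ or $M$ is a locally finite simplicial complex that tiles it by copies of geodesic simplices of $M$, each of them \emph{convex}: any two points of a face are joined within that face by a shortest path of the ambient manifold. As usual, a spherical simplex lies in an open hemisphere. This is the class counted in \cite{AB}; see Remark \ref{rem:convex}. \emph{Facets} and \emph{ridges} are the faces of dimension $d$ and $d-1$. If a face $F$ has codimension $j\ge1$, the faces containing $F$ cut out a geometric triangulation of the unit sphere $S^{j-1}$ normal to $F$, called the \emph{link} of $F$.

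Graphs have no loops or multiple edges, and $|G|$ is the number of nodes of $G$. The \emph{dual graph} $G(T)$ of a triangulation $T$ has the facets as nodes and the ridges as edges. For a subset $A$ of the manifold, let
\[
G(A):=\text{the subgraph formed by the facets and ridges that meet }A.
\]
Suppose that a point $x$ lies in the relative interior of a face $F$ of codimension $j$. Then $G(x)$ consists of the facets and ridges containing $F$. It is a node, an edge or a cycle for $j=0,1,2$, and for $j\ge3$ it is the dual graph of the link of $F$. In all cases it is connected. Moreover $G(y)\subseteq G(x)$ for all $y$ near $x$. Hence the component of $G(A)$ containing $G(x)$ is a locally constant function of $x\in A$, and so
\begin{equation}\label{eq:connected}
\text{if $A$ is nonempty and connected, so is $G(A)$.}
\end{equation}

A walk in a graph is \emph{trivial} if it shrinks to one node by repeatedly replacing a backtrack $a,b,a$ by $a$. Given a graph homomorphism $f\colon H\to G$, write $u\sim u'$ if some walk from $u$ to $u'$ in $H$ has trivial image. This is an equivalence relation, and $u\sim u'$ implies $f(u)=f(u')$. Extending the walk by one step at each end gives the \emph{zipping rule}:
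\begin{equation}\label{eq:zip}
\text{if $uv$ and $u'v'$ are edges, $u\sim u'$ and $f(v)=f(v')$, then $v\sim v'$.}
\end{equation}
We call $f$ a \emph{folding} if it is onto on nodes and on edges, and $f(u)=f(u')$ implies $u\sim u'$.

A \emph{cactus} is a connected graph in which every block is an edge or a cycle; a single node is allowed. Gluing two cacti at a node gives a cactus. We denote by $c(G)$ the least number of nodes of a cactus that folds onto $G$, with $c(G)=\infty$ if there is none.

\section{Geometric triangulations of spheres}

We begin with the two properties of foldings that make them useful: they can be counted, and they can be glued.

\begin{lemma}\label{lem:count}
Let $n\ge1$ and $q\ge0$ be integers. Consider the triangulations $T$ of closed $d$-manifolds for which some cactus with at most $n$ nodes, after identifying at most $q$ pairs of nodes, folds onto $G(T)$. They have at most $\big(9(d+1)^3\big)^n\,n^{2q}$ combinatorial types.
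\end{lemma}

\begin{proof}
Order the vertices of $T$, and number the vertices of each facet $0,\dots,d$ in increasing order. Label a step $\sigma\to\tau$ of $G(T)$ by $(i,j)$ if the common ridge omits vertex $i$ of $\sigma$ and vertex $j$ of $\tau$. The labeled graph determines $T$. Indeed, take one simplex for each node, and glue the indicated ridges by the order-preserving maps. All copies of a vertex $v$ get identified, because $G(v)$ is connected.

Let $f\colon H\to G(T)$ be the given folding, and pull the labels back to $H$ and to the cactus. Two consecutive steps in $G(T)$ form a backtrack if and only if their labels have the form $(i,j),(j,i)$. So the labels on $H$ tell which walks have trivial image. They therefore determine the fibers of $f$, hence the labeled graph $G(T)$, hence $T$.

It remains to count labeled cacti with marked pairs. Root the cactus, and let the \emph{top} of a block be its node nearest to the root. Define a word $W(v)$ for each node $v$ recursively: for each block with top $v$, list its other nodes $w_1,\dots,w_\ell$ in order along the block, and write
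\[
\texttt{(}\,W(w_1)\,\texttt{,}\ \cdots\ \texttt{,}\,W(w_\ell)\,\texttt{)}.
\]
The word of the root determines the cactus. The block above contributes at most $2\ell$ symbols and at most $3\ell/2$ edges, and the numbers $\ell$ add up to less than $n$. As there are three symbols, there are fewer than $9^n$ cacti. Each has at most $\big((d+1)^2\big)^{3n/2}$ labelings and at most $n^{2q}$ lists of $q$ pairs, where pairs $(u,u)$ are allowed.
\end{proof}

\begin{lemma}\label{lem:union}
If $G_1,G_2$ are subgraphs of a graph, and $G_1\cap G_2$ is nonempty and connected, then $c(G_1\cup G_2)\le c(G_1)+c(G_2)$.
\end{lemma}

\begin{proof}
Take foldings $C_1\to G_1$ and $C_2\to G_2$ of disjoint cacti, and a node $z$ of $G_1\cap G_2$. Glue $C_1$ to $C_2$ at two nodes over $z$. The resulting cactus maps onto $G_1\cup G_2$. Call a node of $G_1\cup G_2$ \emph{good} if all its preimages are equivalent. The nodes outside $G_1\cap G_2$ are good, and so is $z$. If $ab$ is an edge of $G_1\cap G_2$ and $a$ is good, lift $ab$ once to $C_1$ and once to $C_2$; then \eqref{eq:zip} shows that $b$ is good. Since $G_1\cap G_2$ is connected, all nodes are good.
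\end{proof}

We now come to the geometric step. Define integers $a_d$ by
\[
a_{-1}=a_0=a_1=1,\qquad a_d=2\sum_{j=0}^{d}\binom{d+1}{j}a_{j-1}\quad(d\ge2).
\]

\begin{proposition}\label{prop:sweep}
Fix a geometric triangulation of $M$. Let $B$ be a small ball, or all of $M$ if $\kappa>0$. Then $c(G(B))\le a_d\,|G(B)|$.
\end{proposition}

\begin{proof}
We use induction on $d$. If $x$ lies in the relative interior of a face of codimension $j$, then
\begin{equation}\label{eq:link}
c(G(x))\le a_{j-1}|G(x)|.
\end{equation}
For $j\le2$ this holds because $G(x)$ is a cactus. For $3\le j\le d$ it is the inductive hypothesis, applied to the link.

Let $B$ be a small ball with center $p$. By \eqref{eq:convex}, each face $F$ meeting $B$ has a unique point $x(F)$ nearest to $p$. List the distinct points so obtained as $x_0=p,x_1,\dots,x_m$, by weakly increasing distance from $p$. Put $G_i=G(x_0)\cup\dots\cup G(x_i)$, so that $G_m=G(B)$.

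Fix $i\ge1$. Choose a small ball around $x_i$ that meets only faces containing $x_i$, and let $U$ be the set of its points that are strictly closer to $p$ than $x_i$ is. Then $U$ is nonempty and convex. We claim that
\[
G_{i-1}\cap G(x_i)=G(U).
\]
If a face $F$ meets $U$, it contains $x_i$, and $x(F)$ comes before $x_i$ in the list. Conversely, if $F$ contains $x_i$ and some $x_h$ with $h<i$, it contains the segment $[x_h,x_i]$, which meets $U$ by \eqref{eq:convex}. This proves the claim. By \eqref{eq:connected} and Lemma \ref{lem:union}, we get $c(G_i)\le c(G_{i-1})+c(G(x_i))$.

Let $F_i$ be the face containing $x_i$ in its relative interior. If $x_i=x(F)$, then $F_i\subseteq F$, so $x_i=x(F_i)$. Hence the faces $F_i$ are distinct. A facet has $\binom{d+1}{j}$ faces of codimension $j$, so summing \eqref{eq:link} gives
\begin{equation}\label{eq:ball}
c(G(B))\le\sum_{i=0}^m c(G(x_i))\le |G(B)|\sum_{j=0}^d\binom{d+1}{j}a_{j-1}=\frac{a_d}{2}\,|G(B)|.
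\end{equation}

Finally, let $B=M$ be a sphere. Choose an equator $E$ through no vertex. It bounds two small balls $B_+$ and $B_-$. Every face meets at least one of them, and it meets both if and only if it meets $E$. Thus $G(B_+)\cup G(B_-)=G(M)$ and $G(B_+)\cap G(B_-)=G(E)$. As $d\ge2$, the equator is connected, and we conclude by \eqref{eq:connected}, Lemma \ref{lem:union} and \eqref{eq:ball}.
\end{proof}

\begin{theorem}\label{thm:sphere}
Up to combinatorial equivalence, $S^d$ has at most $\big(9(d+1)^3\big)^{a_dN}$ geometric triangulations with $N$ facets. Moreover, $a_d\le3^{d-1}(d+1)!$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:sweep} with Lemma \ref{lem:count} for $q=0$. For the estimate, note that $a_2=14\le18$. For $d\ge3$, the term $j=d$ contributes $2(d+1)a_{d-1}$ to $a_d$. The other terms contribute at most $(d+1)a_{d-1}$, since $\binom{d+1}{j}\le(d+1)\binom dj$. So $a_d\le3(d+1)a_{d-1}$.
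\end{proof}

\section{Space forms of bounded geometry}

Fix $k\in\mathbb R$ and $D,V>0$. Let $\omega$ be the volume of a ball of radius $5D$ in $M_{\min(k,0)}$, and put $q=\lceil\omega/V\rceil$. Let $X=M/\Gamma$ be a space form of curvature $\kappa\ge k$, diameter $\le D$ and volume $\ge V$. Fix a point $p\in M$.

\begin{lemma}\label{lem:orbit}
Each $\Gamma$-orbit has at most $q$ points within distance $4D$ of $p$.
\end{lemma}

\begin{proof}
The open Voronoi cells of the orbit are disjoint. Each is a fundamental domain up to a null set, so it has volume at least $V$. Each lies within distance $D$ of its orbit point, because $X$ has diameter at most $D$. So the cells of the points in question lie within distance $5D$ of $p$. By the formula for volume in polar coordinates, this region has volume at most $\omega$.
\end{proof}

\begin{theorem}\label{thm:main}
The geometric triangulations with $N$ facets of all $d$-dimensional space forms of curvature $\ge k$, diameter $\le D$ and volume $\ge V$ have at most
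\[
\big(9(d+1)^3\big)^{a_dqN}\,(a_dqN)^{2q}
\]
combinatorial types. In particular, their number is at most exponential in $N$.
\end{theorem}

\begin{proof}
Let $T$ be such a triangulation of $X$. Lift it along the covering map $\rho\colon M\to X$ to a geometric triangulation of $M$. For $A\subseteq M$, the graph $G(A)$ refers to this lift. We proceed in three steps:
\begin{itemize}
\item[\bf (I)] we fold a cactus onto $G(B)$, for one ball $B$ that maps onto $X$;
\item[\bf (II)] we identify one pair of nodes for each translate of $B$ that meets $B$;
\item[\bf (III)] we check that the resulting graph folds onto $G(T)$.
\end{itemize}

\noindent\textbf{Part (I).} Let $B$ be the ball of radius $2D$ around $p$ if that ball is small. Otherwise $M$ is a sphere of diameter less than $4D$, and we take $B=M$. In both cases $\rho(B)=X$.

The facets of $T$ are convex, so their lifts have diameter at most $D$. Hence every lift meeting $B$ lies within distance $4D$ of $p$. Applying Lemma \ref{lem:orbit} to the orbit over an interior point of a facet, we see that at most $q$ lifts of that facet meet $B$. So $|G(B)|\le qN$. By Proposition \ref{prop:sweep}, there is a folding $C\to G(B)$ of a cactus with at most $a_dqN$ nodes.

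\smallskip
\noindent\textbf{Part (II).} For $\gamma\in\Gamma$, put $A_\gamma=B\cap\gamma^{-1}B$. This set is convex or equal to $M$. If it is nonempty, then $\gamma^{-1}p$ is within distance $4D$ of $p$; by Lemma \ref{lem:orbit}, this happens for at most $q$ elements $\gamma$. For each of them, choose a facet $\sigma_\gamma$ meeting $A_\gamma$. Both $\sigma_\gamma$ and $\gamma\sigma_\gamma$ are nodes of $G(B)$. Identify a node of $C$ over the first with a node of $C$ over the second.

Let $H$ be the resulting graph. The composite $C\to G(B)\to G(T)$ descends to a homomorphism $g\colon H\to G(T)$. It is onto on nodes and edges, because $\rho(B)=X$.

\smallskip
\noindent\textbf{Part (III).} We show that $g$ is a folding. Since $C\to G(B)$ is a folding, the nodes of $C$ over a node $\sigma$ of $G(B)$ all land in one equivalence class for $g$. Call this class $[\sigma]$. We must prove that $[\sigma]$ depends only on $\rho(\sigma)$. We first claim that
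\begin{equation}\label{eq:overlap}
[\sigma]=[\gamma\sigma]\quad\text{for every facet $\sigma$ meeting $A_\gamma$.}
\end{equation}
This holds for $\sigma_\gamma$ by construction. If $\sigma\tau$ is an edge of $G(A_\gamma)$, then this edge and its $\gamma$-translate both belong to $G(B)$, so both lift to $C$. By \eqref{eq:zip}, the claim passes from $\sigma$ to $\tau$. Since $G(A_\gamma)$ is connected by \eqref{eq:connected}, the claim follows.

Now fix a facet $\Delta$ of $T$. As $\sigma$ runs over the lifts of $\Delta$ meeting $B$, the sets $\rho(\sigma\cap B)$ form a cover of $\Delta$ by nonempty relatively open sets. Suppose that the sets belonging to $\sigma$ and $\gamma\sigma$ overlap, say $\rho(x)=\rho(x')$ with $x\in\sigma\cap B$ and $x'\in\gamma\sigma\cap B$. Since $\rho$ is injective on $\gamma\sigma$, we have $x'=\gamma x$. So $x\in\sigma\cap A_\gamma$, and $[\sigma]=[\gamma\sigma]$ by \eqref{eq:overlap}. As $\Delta$ is connected, all these lifts have the same class.

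Thus $g$ is a folding, and Lemma \ref{lem:count} with $n=a_dqN$ gives the bound.
\end{proof}

\begin{remark}\label{rem:convex}
The word ``geometric'' is omitted from the wording of \cite[Theorem 3.5]{AB}, but both its proof and its announcement as \cite[Theorem 1]{AB} concern geometric triangulations. We use convexity in $X$ only in Part (I), to bound the diameter of a lifted facet. So the proof applies equally to geodesic triangulations whose lifted facets have diameter at most $L$, with $D$ replaced by $\max(D,L)$. We make no claim about non-convex facets of unbounded length.
\end{remark}

\begin{remark}
As is well known, exponential growth does occur. Start from a geometric triangulation with $N_0$ facets and $n_0$ vertices. Perform $m$ stellar subdivisions of facets, each after the first in one of the $d+1$ facets just created. Once the original vertices are marked, the choices can be read off one by one. The facet subdivided next is spanned by the known vertices that have an unknown neighbor, and the new vertex is the only unknown vertex adjacent to all of them. This gives at least $(d+1)^{m-1}/(n_0+m)^{n_0}$ combinatorial types with $N_0+dm$ facets.
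\end{remark}

\end{document}
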